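\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Rng}{Rng}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A short proof of a theorem of Livsic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple symmetric operator with equal deficiency indices is determined, up to unitary equivalence, by its Livsic characteristic function. Aleman, Martin and Ross derived this from a factorization of the reproducing kernel of an arbitrary model of the operator.

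We give short, self-contained proofs of both results, for finite and infinite indices. The factorization comes from multiplying one operator identity by its adjoint. The unitary equivalence comes from a subspace of a direct sum which is orthogonal to its own reflection, and requires no measure, dilation or kernel formula. We also determine exactly where the factorization holds in the lower half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a separable complex Hilbert space and let $n\in\mathbb{N}\cup\{\infty\}$. We write $T\in\cS_n(\cH)$ when $T$ is a closed symmetric operator on a dense domain $\mathscr{D}(T)\subset\cH$, both spaces $\Rng(T\pm iI)^\perp$ have dimension $n$, and $T$ is \emph{simple}:
\begin{equation}\label{simple}
\bigcap_{z\in\C\setminus\R}\Rng(T-zI)=\{0\}.
\end{equation}
Throughout, $\cK$ is a fixed Hilbert space of dimension $n$, $\C_\pm$ are the open upper and lower half-planes, and
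$$b(z):=\frac{z-i}{z+i}.$$

Our aim is to simplify the classification of these operators. To state it, choose a self-adjoint extension $T'$ of $T$ in $\cH$ and an isometry $u$ of $\cK$ onto $\Rng(T+iI)^\perp$, and put
$$A(z):=u^*(T'+iI)(T'-zI)^{-1}u,\qquad B(z):=u^*(T'-iI)(T'-zI)^{-1}u.$$
The \emph{Livsic characteristic function} of $T$ is
\begin{equation}\label{wT}
w_T(z):=b(z)B(z)^{-1}A(z),\qquad z\in\C_+.
\end{equation}
(The invertibility of $B(z)$ is proved below.) Two operator functions $w_1,w_2$ are \emph{equivalent} if $w_1=Rw_2Q$ on $\C_+$ for some constant unitary operators $R,Q$ on $\cK$.

\begin{Theorem}[Livsic \cite{L1,L2}]\label{Livsic}
For $T_1\in\cS_n(\cH_1)$ and $T_2\in\cS_n(\cH_2)$ to be unitarily equivalent, it is necessary and sufficient that $w_{T_1}$ be equivalent to $w_{T_2}$.
\end{Theorem}

The difficulty lies in the sufficiency, and the proofs we know are of three kinds. The original proof (see also \cite{AG}) chooses self-adjoint extensions adapted to $R$ and $Q$, passes from $w_T$ to a Herglotz function, and recovers a spectral measure from it. In later versions the Herglotz function yields the inner products of the deficiency vectors directly \cite{LT}, \cite[Ch.~4]{BHS}.

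The second kind represents $T$ on a reproducing kernel Hilbert space. Aleman, Martin and Ross \cite{AMR} do this for an arbitrary model of $T$. Their main theorem factors the kernel through a contractive function $V$, which they show to be a complete invariant equivalent to $w_T$. Wang \cite{Wang} treats arbitrary indices with a vector bundle model, and Martin and Sampat \cite{MS} extend the approach of \cite{AMR} to completely non-coisometric row contractions.

The third kind applies the theory of contractions \cite[Ch.~VI]{SNF} or of unitary colligations \cite{Br}, \cite[Theorem 2.1.3]{ADRS} to the Cayley transform of $T$. The colligation proof is the most direct that we know, and the closest to ours. It pairs a spanning family in $\cH_1$ with one in $\cH_2$ and then has two tasks. It shows that the pairing is isometric, by expressing the Gram matrix of each family as a $2\times2$ block kernel built from the characteristic function. It then checks that the pairing respects the operators.

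All of these proofs reconstruct the inner product of $\cH$ from the characteristic function. Our observation is that this step can be omitted, because the second task already accomplishes the first. The paired vectors span a subspace $\cG$ of $\cH_1\oplus\cH_2$. If $\cG$ reduces the direct sum of the Cayley transforms, then so does $\cG^\perp$, and the hypothesis then forces $(h_1,-h_2)\in\cG^\perp$ whenever $(h_1,h_2)\in\cG$. This says that $\|h_1\|=\|h_2\|$.

We prove (i) the factorization theorem of \cite{AMR} (Theorem \ref{main}); (ii) that $V$ is a complete unitary invariant (Corollary \ref{invariant}); and (iii) that $V$ is equivalent to $w_T$ (Corollary \ref{VisW}). Theorem \ref{Livsic} follows from (ii) and (iii). The tools are orthogonal complements and the geometric series, and $n=\infty$ needs no separate argument. One clause of \cite[Theorem 4.1]{AMR} has to be corrected. There $V$ is said to be meromorphic on all of $\C\setminus\R$, but it can be undefined at every point of $\C_-$ (Section \ref{line}). Theorem \ref{main} gives the exact condition.

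Much of what we use is classical. Models go back to Krein \cite{Krein}, and our notation for them is that of \cite{AMR}. Identity \eqref{up} is a form of the fact, used in \cite{AMR}, that the Cayley transform acts on a model space as multiplication by $b$. The series \eqref{series} is the Sz.-Nagy--Foias characteristic function of a partial isometry \cite{SNF}; compare \cite{MS}. Spanning the graph of an intertwiner by pairs of vectors is familiar from systems theory \cite{Arov,Helton}, where in general it gives only a closed, possibly unbounded, operator. What we have not seen elsewhere is the reflection argument of Lemma \ref{graph}.

\section{A model and the Cayley transform}

Fix $T\in\cS_n(\cH)$. Symmetry gives
\begin{equation}\label{norm}
\|(T-zI)x\|^2=\|(T-(\Re z)I)x\|^2+|\Im z|^2\|x\|^2,\qquad x\in\mathscr{D}(T).
\end{equation}
Since $T$ is closed, $\Rng(T-zI)$ is therefore closed for non-real $z$.

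\subsection{The model}
A \emph{model} for $T$ is a co-analytic function $\Gamma:\C\setminus\R\to\mathcal{B}(\cK,\cH)$ such that each $\Gamma(z)$ maps $\cK$ bijectively onto $\Rng(T-zI)^\perp$. The last condition is equivalent to
\begin{equation}\label{model}
\Rng\Gamma(z)^*=\cK,\qquad \Ker\Gamma(z)^*=\Rng(T-zI).
\end{equation}
Models exist by Section \ref{Krein}. The two further axioms imposed in \cite{AMR} are automatic (Remark \ref{axioms}).

The \emph{kernel} of the model is $K_\lambda(z):=\Gamma(z)^*\Gamma(\lambda)$. Since $\Gamma(z)$ is bounded below, $K_z(z)$ is positive and invertible. Hence
$$E:=\Gamma(i)K_i(i)^{-1/2},\qquad F:=\Gamma(-i)K_{-i}(-i)^{-1/2}$$
are isometries of $\cK$ onto $\Rng(T-iI)^\perp$ and $\Rng(T+iI)^\perp$, respectively. Set
\begin{align*}
\Phi(z)&:=K_i(z)K_i(i)^{-1/2}=\Gamma(z)^*E,\\
\Psi(z)&:=K_{-i}(z)K_{-i}(-i)^{-1/2}=\Gamma(z)^*F.
\end{align*}
Both functions are analytic on $\C\setminus\R$. At each non-real $z\neq-i$ for which $\Phi(z)$ is invertible, define
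$$V(z):=b(z)\Phi(z)^{-1}\Psi(z).$$

\subsection{The Cayley transform}
By \eqref{norm}, the rules
$$C(T+iI)x:=(T-iI)x\quad(x\in\mathscr{D}(T)),\qquad C:=0\ \text{ on }\Rng(T+iI)^\perp$$
define a partial isometry $C$ on $\cH$. It satisfies
\begin{equation}\label{defect}
CC^*=I-EE^*,\qquad C^*C=I-FF^*,\qquad C^*E=0,\qquad CF=0.
\end{equation}
The graph of $T$ consists of the pairs $((I-C)y,\,i(I+C)y)$ with $y\perp\Ker C$, as one sees by writing $y=(T+iI)x$. So two of our operators are unitarily equivalent exactly when their Cayley transforms are.

The next lemma links $\Gamma$ to $C$. We read $b(-i)^{-1}$ as $0$.

\begin{Lemma}\label{link}
For non-real $z$,
\begin{align}
\Gamma(z)^*(I-b(z)C^*)&=\Phi(z)E^*\qquad(z\neq-i),\label{up}\\
\Gamma(z)^*(I-b(z)^{-1}C)&=\Psi(z)F^*\qquad(z\neq i).\label{down}
\end{align}
Moreover, $\Phi(z)$ is invertible for $z\in\C_+$, and $\Psi(z)$ is invertible for $z\in\C_-$.
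\end{Lemma}

\begin{proof}
The operator $I-b(z)C^*$ fixes each vector of $E\cK$. It carries $\Rng(T-iI)$ onto $\Rng(T-zI)=\Ker\Gamma(z)^*$, because $b(z)\neq1$ and
\begin{equation}\label{pencil}
(T-iI)x-b(z)(T+iI)x=(1-b(z))(T-zI)x.
\end{equation}
Thus \eqref{up} holds on both summands of $\cH=\Rng(T-iI)\oplus E\cK$.

If $z\in\C_+$, then $|b(z)|<1$ and $I-b(z)C^*$ is invertible. Applying it to this decomposition gives the direct sum $\cH=\Ker\Gamma(z)^*\dotplus E\cK$. The surjection $\Gamma(z)^*$ therefore maps $E\cK$ bijectively onto $\cK$, so $\Phi(z)$ is invertible.

For the statements about $\Psi$, replace $i,b,C^*,E,\C_+$ by $-i,b^{-1},C,F,\C_-$.
\end{proof}

\begin{Proposition}\label{expand}
The vectors $C^kEa$ and $C^{*k}Fa$, for $k\geqslant0$ and $a\in\cK$, span a dense subspace of $\cH$, and
\begin{equation}\label{series}
V(z)=\sum_{k\geqslant0}b(z)^{k+1}E^*C^{*k}F,\qquad z\in\C_+.
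\end{equation}
\end{Proposition}

\begin{proof}
Lemma \ref{link} and the geometric series give
\begin{equation}\label{Gamma}
\Gamma(z)^*=
\begin{cases}
\Phi(z)\sum_{k\geqslant0}b(z)^kE^*C^{*k},& z\in\C_+,\\[2pt]
\Psi(z)\sum_{k\geqslant0}b(z)^{-k}F^*C^k,& z\in\C_-.
\end{cases}
\end{equation}
A vector orthogonal to all the listed vectors is thus annihilated by every $\Gamma(z)^*$, and is zero by \eqref{model} and \eqref{simple}. To get \eqref{series}, multiply the first line of \eqref{Gamma} by $b(z)\Phi(z)^{-1}$ on the left and by $F$ on the right.
\end{proof}

\section{Examples}

\subsection{Krein's model}\label{Krein}
With $T'$ and $u$ as in the introduction, let
$$\Gamma(z):=(T'-iI)(T'-\overline{z}I)^{-1}u,\quad\text{so that}\quad\Gamma(z)^*=u^*(T'+iI)(T'-zI)^{-1}.$$
The bounded invertible operator $(T'+iI)(T'-zI)^{-1}$ depends analytically on $z$ and carries $\Rng(T-zI)$ onto $\Rng(T+iI)=\Ker u^*$. Hence \eqref{model} holds and $\Gamma$ is a model.

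Here $\Gamma(\pm i)$ are already isometries, so $F=u$ and $E=(T'-iI)(T'+iI)^{-1}u$. It follows that $\Psi=A$ and $\Phi=B$. Thus $B(z)$ is invertible on $\C_+$ by Lemma \ref{link}, and for this model
\begin{equation}\label{same}
V=w_T\quad\text{on }\C_+.
\end{equation}
When $A$ and $B$ are written as matrices, the convention for rows and columns is immaterial. They commute, both being affine in $u^*(T'-zI)^{-1}u$, so transposing them only transposes $w_T$.

\subsection{Differentiation on the line}\label{line}
In $L^2(\R)$, let $Tf=if'$ on the Sobolev functions $f\in H^1(\R)$ with $f(0)=0$. The space $\Rng(T-zI)^\perp=\Ker(T^*-\overline{z}I)$ is spanned by
$$\gamma_z(t):=
\begin{cases}
e^{-i\overline{z}t}\chi_{(0,\infty)}(t),& z\in\C_+,\\
e^{-i\overline{z}t}\chi_{(-\infty,0)}(t),& z\in\C_-.
\end{cases}$$
These functions have dense span, by uniqueness for the Laplace transform. So $T\in\cS_1(L^2(\R))$, and $\Gamma(z)a:=a\gamma_z$ is a model.

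For $z\in\C_-$ the functions $\gamma_z$ and $\gamma_i$ live on opposite half-lines. Hence $\Phi(z)=0$, while $K_z(z)>0$. Thus $V$ is defined nowhere in $\C_-$, and no factorization of $K_z(z)$ with outer factors $\Phi(z)$ and $\Phi(z)^*$ is possible there. In the disk, the corresponding example is the direct sum of the shift and its adjoint, which is discussed in \cite{GMR}.

\section{The main results}

The three statements below correspond to Theorem 4.1 and Corollaries 4.2 and 4.3 of \cite{AMR}. In each of them $n\in\mathbb{N}\cup\{\infty\}$.

\begin{Theorem}\label{main}
Let $\Gamma$ be a model for $T\in\cS_n(\cH)$. At all points $z,\lambda\in\C\setminus\R$ where $V$ is defined,
$$K_\lambda(z)=\Phi(z)\left(\frac{I-V(z)V(\lambda)^*}{1-b(z)\overline{b(\lambda)}}\right)\Phi(\lambda)^*,$$
the singularity at $z=\overline{\lambda}$ being removable. Furthermore:
\begin{enumerate}
\item $\Phi$ and $\Psi$ are analytic on $\C\setminus\R$.
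\item $V$ is defined and analytic on all of $\C_+$, and $\|V(z)\|<1$ there.
\item For $z\in\C_-$, $V(z)$ is defined if and only if $V(\overline{z})$ is invertible, and then $V(z)V(\overline{z})^*=I$. Hence $V$ is meromorphic on $\C\setminus\R$ if and only if $V^{-1}$ is meromorphic on $\C_+$. For $n<\infty$ this means that $\det V\not\equiv0$ on $\C_+$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{invariant}
For $j=1,2$, let $V_j$ come from any model for $T_j\in\cS_n(\cH_j)$. Then $T_1$ and $T_2$ are unitarily equivalent if and only if $V_1$ and $V_2$ are equivalent.
\end{Corollary}

\begin{Corollary}\label{VisW}
For every model of $T\in\cS_n(\cH)$, the function $V$ is equivalent to $w_T$.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Rewrite \eqref{up} as $\Gamma(z)^*(I-EE^*)=b(z)\Gamma(z)^*C^*$, and multiply on the right by the adjoint of the same identity at $\lambda$. Since $I-EE^*$ is a projection and $C^*C=I-FF^*$, we obtain
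\begin{equation}\label{kernel}
K_\lambda(z)-\Phi(z)\Phi(\lambda)^*=b(z)\overline{b(\lambda)}\bigl(K_\lambda(z)-\Psi(z)\Psi(\lambda)^*\bigr)
\end{equation}
for all non-real $z,\lambda\neq-i$. Substituting $b\Psi=\Phi V$ and solving for $K_\lambda(z)$ gives the factorization. The singularity is removable because $K_\lambda$ is analytic.

Statement (1) was noted when $\Phi$ and $\Psi$ were defined. By Lemma \ref{link}, $V$ is defined and analytic on $\C_+$. There
$$I-V(z)V(z)^*=(1-|b(z)|^2)\,\Phi(z)^{-1}K_z(z)(\Phi(z)^{-1})^*$$
is positive and invertible, which proves (2).

For (3), let $z\in\C_-\setminus\{-i\}$. Multiply the second line of \eqref{Gamma} by $E$ on the right and compare with \eqref{series}, using $b(z)^{-1}=\overline{b(\overline{z})}$. The result is
$$\Phi(z)=b(z)\Psi(z)V(\overline{z})^*.$$
Since $\Psi(z)$ is invertible, the first assertion of (3) follows. It also holds at $z=-i$, where $V$ is undefined and $V(i)=0$. The second assertion follows from the first, and the third from Cramer's rule.
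\end{proof}

The corollaries do not depend on the kernel formula. They follow from Proposition \ref{expand} and the next lemma.

\begin{Lemma}\label{graph}
For $j=1,2$, let $C_j\in\mathcal{B}(\cH_j)$ and isometries $E_j,F_j:\cK\to\cH_j$ satisfy \eqref{defect}, and suppose that the vectors $C_j^kE_ja$ and $C_j^{*k}F_ja$ together have dense span in $\cH_j$. If
\begin{equation}\label{coeff}
E_1^*C_1^{*k}F_1=E_2^*C_2^{*k}F_2,\qquad k\geqslant0,
\end{equation}
then $C_1$ and $C_2$ are unitarily equivalent.
\end{Lemma}

\begin{proof}
In $\cH_1\oplus\cH_2$, put $C:=C_1\oplus C_2$, $Ea:=(E_1a,E_2a)$, $Fa:=(F_1a,F_2a)$, and let $\cG$ be the closed span of the vectors
$$C^kEa,\quad C^{*k}Fa\qquad(k\geqslant0,\ a\in\cK).$$
Every $h=(h_1,h_2)\in\cG$ satisfies
\begin{equation}\label{match}
E_1^*h_1=E_2^*h_2,\qquad F_1^*h_1=F_2^*h_2.
\end{equation}
Indeed, for $h=C^{*k}Fa$ the first equation is \eqref{coeff}. The second reads $a=a$ if $k=0$, and $0=0$ if $k>0$, because $F_j^*C_j^*=0$. The case $h=C^kEa$ is symmetric, using the adjoint of \eqref{coeff}.

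Next, $\cG$ reduces $C$. For $h\in\cG$, equations \eqref{defect} and \eqref{match} give
$$CC^*h=h-E(E_1^*h_1)\in\cG,\qquad C^*Ch=h-F(F_1^*h_1)\in\cG.$$
By the first of these, $C$ maps $C^{*k}Fa$ into $\cG$ when $k>0$. It also maps $Fa$ to $0$ and $C^kEa$ to $C^{k+1}Ea$. So $C\cG\subset\cG$, and symmetrically $C^*\cG\subset\cG$.

Now let $J(h_1,h_2):=(h_1,-h_2)$. By \eqref{match}, $\cG^\perp$ contains $JEa$ and $JFa$. It is invariant under $C$ and $C^*$, which commute with $J$, so it contains all of $J\cG$. Therefore
$$\|h_1\|^2-\|h_2\|^2=\langle h,Jh\rangle=0,\qquad h\in\cG.$$
Thus $\cG$ is the graph of an isometry $W$. The domain and range of $W$ are closed because $\cG$ is closed, and they are dense by hypothesis. So $W:\cH_1\to\cH_2$ is unitary, and $C\cG\subset\cG$ says that $WC_1=C_2W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariant}]
Let $C_j,E_j,F_j$ be the operators of Section 2 for $T_j$ and its model. Suppose that $V_1=RV_2Q$. Comparing coefficients in \eqref{series} gives
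$$E_1^*C_1^{*k}F_1=(E_2R^*)^*C_2^{*k}(F_2Q),\qquad k\geqslant0.$$
The isometries $E_2R^*$ and $F_2Q$ have the same ranges as $E_2$ and $F_2$. They therefore satisfy \eqref{defect} and the density statement of Proposition \ref{expand}. By Lemma \ref{graph}, $C_1$ and $C_2$ are unitarily equivalent, and hence so are $T_1$ and $T_2$.

Conversely, let $W$ be a unitary operator with $WT_1=T_2W$. Then $WC_1=C_2W$, and the isometries $WE_1,WF_1$ have the same ranges as $E_2,F_2$. So $WE_1=E_2R^*$ and $WF_1=F_2Q$ for some unitary $R$ and $Q$, and \eqref{series} gives $V_1=RV_2Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{VisW} and Theorem \ref{Livsic}]
By \eqref{same}, $w_T$ is the function $V$ of Krein's model. Corollary \ref{VisW} is therefore Corollary \ref{invariant} applied to two models of one operator. Theorem \ref{Livsic} is Corollary \ref{invariant} applied to Krein's models of $T_1$ and $T_2$.
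\end{proof}

\begin{Remark}\label{axioms}
In \cite{AMR} a model must satisfy two more conditions: the ranges of the $\Gamma(\lambda)$ have dense span, and $K_\lambda(z)$ is invertible when $z$ and $\lambda$ lie in the same half-plane. The first is \eqref{simple}. The second holds on $\C_+$ by Theorem \ref{main}, since $\|V(z)V(\lambda)^*\|<1$. For $\C_-$, apply this to $-T$ with the model $\lambda\mapsto\Gamma(-\lambda)$. So the two definitions of a model agree.
\end{Remark}

\begin{Remark}
The proof of Corollary \ref{invariant} also covers the known extensions to non-dense domains and unequal indices (compare \cite{Martin,Wang}). Let $E$ and $F$ be isometries from two possibly different spaces onto $\Rng(T-iI)^\perp$ and $\Rng(T+iI)^\perp$, and define $V$ by \eqref{series}. By \eqref{pencil}, the space $\Rng(T-zI)$ is the kernel of $E^*(I-b(z)C^*)^{-1}$ for $z\in\C_+$, and of $F^*(I-b(z)^{-1}C)^{-1}$ for $z\in\C_-$. This gives the density statement of Proposition \ref{expand}, and the rest of the argument is unchanged.
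\end{Remark}

\end{document}
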